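\documentclass[aps,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{Generalized Lenard Chains and Separation of Variables without Semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generalized Lenard chain on an $\omega N$ manifold of any dimension yields separation of variables at every point where its members are independent. Eigenvalues of the recursion operator may collide in an arbitrary way, and Jordan blocks are allowed. The result holds for analytic data, and for smooth data with real spectrum. The separation equations merge into one congruence modulo the Pfaffian polynomial, and the motion is linearized by a residue formula. We also show that the exactness of a single one--form is equivalent to the existence of the whole chain. As an application, the separation of a H\'enon--Heiles system is continued through the focus of the parabolic web.
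\end{abstract}

\maketitle

\section{Introduction: separation of variables and its singular points}

This paper is devoted to the bi--Hamiltonian theory of separation of variables (SoV) at the points where Darboux--Nijenhuis (DN) coordinates do not exist. Such points occur in the most classical examples: an orbit of a system separable in parabolic coordinates may cross the focus, where two eigenvalues of the recursion operator coincide. When the operator has Jordan blocks on an open set, DN coordinates are missing on all of it.

Let us recall the setting. Following Sklyanin \cite{Skl}, independent functions $H_1,\dots,H_n$ are called separable in a Darboux chart $(x_i,y_i)$ if they satisfy equations
\begin{equation}\label{eq:Sk}
\Phi_i(x_i,y_i;H_1,\dots,H_n)=0,\qquad i=1,\dots,n,\qquad \det\Big[\frac{\partial\Phi_i}{\partial H_j}\Big]\neq0 .
\end{equation}
On an $\omega N$ manifold, the natural candidates are the DN charts, that is, the Darboux charts in which $N$ is diagonal. Tempesta and Tondo \cite{TT} proved that, in a DN chart of a four--dimensional $\omega N$ manifold, a Hamiltonian $H$ is separable if and only if it generates a generalized Lenard (GL) chain
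\begin{equation}\label{eq:GL}
f\,\rd H+g\,N^T\rd H=\rd H_2 ,
\end{equation}
where $g\neq0$ is understood. In dimension $2n$, Falqui and Pedroni \cite[Theorem 3.1]{FP}, after \cite{FMT}, showed that $n$ independent functions are separable in DN coordinates exactly when they commute for both Poisson brackets, provided that $N$ has $n$ distinct eigenvalues. The separation theorems of Haantjes geometry \cite{TT22} also assume semisimplicity, and the recent criterion of \cite{Mar} starts from a product of symplectic surfaces.

Our main result removes this assumption. \emph{Let the data be analytic, or smooth with real spectrum. Near any point where $\rd H,N^T\rd H,\dots,(N^T)^{n-1}\rd H$ are independent, $H$ generates a GL chain if and only if it belongs to a family $H_1,\dots,H_n$ satisfying a separation congruence}
\begin{equation}\label{eq:sep}
v(\lambda)\equiv F\big(\lambda,u(\lambda);H_1,\dots,H_n\big)\pmod{\Delta(\lambda)} .
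\end{equation}
Here $\Delta^2$ is the characteristic polynomial of $N$, and $u(\lambda)$, $v(\lambda)$ are polynomials whose coefficients form a chart adapted to $(\omega,N)$. Where the roots of $\Delta$ are simple, \eqref{eq:sep} reduces to \eqref{eq:Sk}. Nothing is assumed about the constancy of the Jordan type of $N$, or about the differentials of its eigenvalues. Even for $n=2$ this extends the theorem of \cite{TT}, to all points where \eqref{eq:GL} holds with $\rd H\wedge\rd H_2\neq0$.

Several earlier works go beyond the semisimple case. Turiel \cite{Tur} classified the pairs $(\omega,N)$ at generic points. Gelfand and Zakharevich \cite{GZ} related even--dimensional bi--Hamiltonian manifolds to Hilbert schemes of the surface formed by the codimension--two leaves of the pencil. Bolsinov, Konyaev and Matveev \cite{BKM} and Bielawski \cite{Bie} treated analytic structures at collisions where the coefficients of $\Delta$ are independent. When these coefficients are used as coordinates, congruences like \eqref{eq:sep} are Vanhaecke's way of constructing integrable systems from families of curves \cite{Van}. Integrals quadratic in the momenta have been constructed from $\mathrm{gl}$--regular Nijenhuis operators in \cite{BKM2}, and the singularities of separation coordinates on surfaces are studied in \cite{Akp}. The theorem proved here is a necessary and sufficient condition for an arbitrary Hamiltonian. It includes degenerate collisions, and it does not require analyticity when the spectrum is real.

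The plan is the following. Section II introduces the charts that replace DN coordinates. In Section III we show that one exact one--form produces a complete chain. Section IV contains the separation theorem and the integration of the equations of motion. Two applications are given in Section V, and open questions in Section VI. The existence of the charts is proved in the Appendix.

\section{$\omega N$ manifolds and confluent DN charts}

Let $(M,\omega,N)$ be an $\omega N$ manifold of dimension $2n\geq4$. We set $i_{X_H}\omega=\rd H$ and $P_0\,\rd H=X_H$. The operator $N$ has vanishing Nijenhuis torsion, $\omega(NX,Y)=\omega(X,NY)$, and $P_\lambda=(\lambda-N)P_0$ is a Poisson tensor for each $\lambda$. The \emph{Pfaffian polynomial} $\Delta(\lambda;x)$, monic of degree $n$, is defined by $P_\lambda^{\wedge n}=\Delta\,P_0^{\wedge n}$. It satisfies $\Delta^2=\det(\lambda-N)$, and $\Delta\,(\lambda-N)^{-1}$ is polynomial in $\lambda$.

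Fix a point $o\in M$. Except in Section III, which needs no such restriction, we work in one of two settings:
\begin{itemize}
\item[(A)] the data are analytic, real or complex, with arbitrary spectrum (real data are complexified);
\item[(B)] the data are $C^\infty$, and the eigenvalues of $N$ are real near $o$.
\end{itemize}
The variable $\lambda$ ranges over a union $U$ of small discs in case (A), or intervals in case (B), centered at the eigenvalues of $N(o)$. Functions are holomorphic or smooth accordingly, and neighborhoods are shrunk when needed. A \emph{unit} is a nowhere vanishing function. The differential $\rd$ never acts on $\lambda$.

We apply the division theorem of Weierstrass, or of Malgrange and Mather \cite[Ch.~IV]{GG}, at each eigenvalue, and then the Chinese remainder theorem. In this way every function $\phi(\lambda;x)$ can be written as
\[
\phi=\kappa\,\Delta+r ,
\]
where $\kappa$ and $r$ have the regularity of $\phi$, and $r$ is a polynomial of degree less than $n$ in $\lambda$. All roots of $\Delta(\cdot\,;x)$ lie in $U$; this is where case (B) uses the reality of the spectrum. Hence $r(\cdot\,;x)$ is the Hermite interpolation polynomial of $\phi(\cdot\,;x)$ at these roots. In particular, divisibility by $\Delta$ can be checked at each $x$ separately. The sign $\equiv$ will denote congruence modulo $\Delta$, unless stated otherwise, and $A_x$ the $n$--dimensional algebra of classes modulo $\Delta(\cdot\,;x)$.

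If $Q=e\Delta$ with $e$ a unit, we write $\Res[\phi/Q]$ for the coefficient of $\lambda^{n-1}$ in the remainder of $\phi/e$. It is the sum of the residues of $\phi/Q$ at the roots of $\Delta$. The bilinear form $\Res[\phi\psi/Q]$ is non degenerate on $A_x$.

\begin{defi}\label{def:chart}
A \emph{confluent DN chart} at $o$ consists of coordinates $u_0,\dots,u_{n-1},v_0,\dots,v_{n-1}$ vanishing at $o$, and of a function $S(\lambda,u,v)$ of three variables, with the following property. If $u(\lambda)=\sum u_j\lambda^j$ and $v(\lambda)=\sum v_j\lambda^j$, then $Q:=S(\lambda,u(\lambda),v(\lambda))$ is a unit times $\Delta$, and
\begin{equation}\label{eq:res}
\omega(N^k\cdot,\cdot)=\Res\Big[\lambda^k\,\frac{\rd u(\lambda)\wedge\rd v(\lambda)}{Q}\Big],\qquad k\geq0 .
\end{equation}
\end{defi}

\begin{proposition}\label{pr:chart}
In cases (A) and (B), a confluent DN chart exists at any point where all eigenspaces of $N$ are two--dimensional.
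\end{proposition}

This preparatory statement puts in coordinates the picture of Gelfand and Zakharevich \cite{GZ}, whose surface is $S=0$. The Appendix derives it from Weinstein's splitting theorem.

In a confluent DN chart, the map $\delta=(\rd u(\lambda),\rd v(\lambda))$ is an isomorphism from $T_xM$ onto $A_x^2$. It takes $\omega$ to the pairing $\Res[(\xi\eta'-\eta\xi')/Q]$ of $(\xi,\eta)$ and $(\xi',\eta')$. By \eqref{eq:res} with $k=1$,
\begin{equation}\label{eq:lin}
\delta(NY)=\lambda\,\delta(Y).
\end{equation}
Thus $T_xM$ is a free module of rank two over $A_x$, on which $\lambda$ acts as $N$.

We shall need to change $u(\lambda)$ and $v(\lambda)$ by multiples of $\Delta$.

\begin{lemma}\label{le:rep}
Let $z=(u,v)$ be any two functions of $(\lambda;x)$ that vanish for $x=o$, and such that $Q=S(\lambda,z)$ is a unit times $\Delta$. Let $z'=z+kQ$, where $k=(k_1,k_2)$ vanishes for $x=o$. Then $Q'=S(\lambda,z')$ is a unit times $\Delta$, and the right--hand sides of \eqref{eq:res} computed from $z$ and from $z'$ coincide.
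\end{lemma}
\textbf{Proof}. We have $Q'=JQ$, with $J=1+\int_0^1(k_1S_u+k_2S_v)(\lambda,z+skQ)\,\rd s$, the coefficients $k_i$ being evaluated at $(\lambda;x)$. This function equals $1$ for $x=o$, so it is a unit, and $J\equiv1+k_1S_u+k_2S_v$. Since $\rd z'\equiv\rd z+k\,\rd Q$ and $\rd Q=S_u\rd u+S_v\rd v$, we get $\rd u'\wedge\rd v'\equiv J\,\rd u\wedge\rd v$. The two factors $J$ cancel. \hfill$\square$

\begin{remark}\label{rem:simple}
\rm Suppose that the roots $\lambda_i$ of $\Delta$ are simple at some point of the chart. There $\partial_\lambda Q\neq0$ at each root, so $z_i=(\lambda_i,u(\lambda_i),v(\lambda_i))$ is a smooth point of the surface $S=0$. Let $\sigma$ be the area form of this surface given by the Poincar\'e residue of $\rd\lambda\wedge\rd u\wedge\rd v/S$. Its pull--back by $z_i$ is the value of $\rd u(\lambda)\wedge\rd v(\lambda)/\partial_\lambda Q$ at $\lambda_i$. Hence \eqref{eq:res} reads $\omega(N^k\cdot,\cdot)=\sum_i\lambda_i^k\,z_i^*\sigma$. Darboux coordinates $(x_i,y_i)$ of $\sigma$ near the points $z_i$ therefore form an ordinary DN chart.
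\end{remark}

\section{Generalized Lenard chains in any dimension}

For a function $H$ we put
\[
\alpha_k=(N^T)^k\rd H,\qquad \Theta=\rd\alpha_1,\qquad D=\operatorname{span}\{N^kX_H:\ k\geq0\}.
\]
We call $o$ a \emph{cyclic point} of $H$ if $\alpha_0,\dots,\alpha_{n-1}$ are independent at $o$. The forms $\omega(N^k\cdot,\cdot)$ are skew, so $D$ is isotropic. Near a cyclic point it is therefore an $N$--invariant Lagrangian distribution, whose annihilator is spanned by $\alpha_0,\dots,\alpha_{n-1}$. The operator $N$ is cyclic on $D$ and on $TM/D\simeq D^*$, with characteristic polynomial $\Delta$ on both. Its eigenspaces thus have dimension at most two. They are even--dimensional, because $P_\lambda$ is skew. So Proposition \ref{pr:chart} applies at every cyclic point.

We say that $H$ generates a \emph{complete GL chain} if there are independent functions $H_1=H,H_2,\dots,H_n$ whose differentials are combinations of the $\alpha_k$, with functions as coefficients. The points where the $\rd H_j$ are independent are automatically cyclic. There the level sets of the $H_j$ are the leaves of $D$, and the $H_j$ commute for both brackets.

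Let $R(\zeta)=\sum c_k\zeta^k$ be a polynomial whose coefficients are functions on $M$. Denote by $R[\zeta,\zeta']=(R(\zeta)-R(\zeta'))/(\zeta-\zeta')$ its divided difference, equal to $R'(\zeta)$ for $\zeta=\zeta'$. We call $R$ \emph{non degenerate} at $o$ if $R[\lambda_i,\lambda_j]\neq0$ for $i<j$, where $\lambda_1,\dots,\lambda_n$ are the roots of $\Delta(\cdot\,;o)$ listed with multiplicity. This is an open condition. For $R=f+g\zeta$ it means $g\neq0$.

\begin{theorem}\label{th:chain}
Let $(M,\omega,N)$ be a smooth or analytic $\omega N$ manifold, and $o$ a cyclic point of $H$. The following properties are equivalent near $o$:
\begin{itemize}
\item[(i)] the one--form $R(N^T)\rd H$ is exact for some non degenerate polynomial $R$;
\item[(ii)] $\Theta$ vanishes on $D$;
\item[(iii)] $H$ generates a complete GL chain.
\end{itemize}
\end{theorem}
\textbf{Proof}. The vanishing of the torsion gives, for every one--form $\alpha$,
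\[
\rd\big((N^T)^2\alpha\big)(X,Y)=\rd(N^T\alpha)(NX,Y)+\rd(N^T\alpha)(X,NY)-\rd\alpha(NX,NY).
\]
Since $\rd\alpha_0=0$, it follows by induction that
\begin{equation}\label{eq:dalpha}
\rd\alpha_k(X,Y)=\sum_{i+j=k-1}\Theta(N^iX,N^jY).
\end{equation}

Assume (i). We differentiate $\sum c_k\alpha_k$ and restrict the result to $D$, where all the $\alpha_k$ vanish. This gives $\mathcal L(\Theta|_D)=0$, where
\[
(\mathcal L\beta)(X,Y)=\sum_kc_k\sum_{i+j=k-1}\beta(N^iX,N^jY),\qquad\beta\in\Lambda^2D^* .
\]
At a given point, choose a complex basis of $D$ in which $N$ is triangular. In the induced basis of $\Lambda^2D^*$ the operator $\mathcal L$ is triangular, with diagonal entries $R[\lambda_i,\lambda_j]$, $i<j$. It is therefore invertible, and (ii) follows.

Assume (ii). By \eqref{eq:dalpha} and the invariance of $D$, every $\rd\alpha_k$ vanishes on $D$. By the Frobenius theorem $D$ has $n$ independent first integrals, and we may take $H$ as the first one. This is (iii).

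Finally, assume (iii). Some constant linear combination of the $H_j$ has differential equal to $\alpha_1$ at $o$. Near $o$ this differential is $R(N^T)\rd H$, with $\deg R<n$ and $R(\zeta)=\zeta$ at $o$. Such an $R$ is non degenerate. \hfill$\square$

\begin{remark}
\rm For $n$ distinct eigenvalues, (ii) is the intrinsic form of the Levi--Civita test; see \cite[Remark 3.8]{FP} and \cite{Ped,Mar}. Condition (i) is an analogue of Benenti's characterization of orthogonal separation by a single Killing tensor with simple eigenvalues \cite{Ben}.
\end{remark}

When the exact form is the one of \cite{TT}, the other members of the chain can be computed.

\begin{proposition}\label{pr:quad}
Let \eqref{eq:GL} hold with $g\neq0$, and let $\alpha_0,\dots,\alpha_{m-1}$ be independent at $o$. Then there are functions $H_3,\dots,H_m$, each given by one quadrature, such that $\rd H_{k+1}-g\alpha_k$ is a combination of $\rd H_1,\dots,\rd H_k$. In particular, near a cyclic point, \eqref{eq:GL} alone implies Liouville integrability by quadratures.
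\end{proposition}
\textbf{Proof}. Differentiating $\alpha_1=g^{-1}\rd H_2-fg^{-1}\rd H$ and using \eqref{eq:GL} again, we get $\Theta=\gamma\wedge\alpha_0+\beta\wedge\alpha_1$, for some one--form $\gamma$ and for $\beta=-\rd g/g$. Then \eqref{eq:dalpha} becomes
\[
\rd\alpha_k=\sum_{i+j=k-1}\Big((N^T)^i\gamma\wedge\alpha_j+(N^T)^i\beta\wedge\alpha_{j+1}\Big).
\]
The only term outside the ideal generated by $\alpha_0,\dots,\alpha_{k-1}$ is $\beta\wedge\alpha_k$. So $\rd(g\alpha_k)$ belongs to this ideal. Suppose that $\rd H_1,\dots,\rd H_k$ span the same space as $\alpha_0,\dots,\alpha_{k-1}$, which is true for $k=2$. Then $g\alpha_k$ is closed on the common level sets of $H_1,\dots,H_k$. Let $H_{k+1}$ be its primitive along them that vanishes on a fixed transversal. This completes the inductive step. \hfill$\square$

Proposition \ref{pr:quad} extends the integrability of Pfaffian quasi--bi--Hamiltonian systems \cite{MT,CST} to arbitrary $f$ and $g$, whatever the algebraic type of $N$. Closedness along a foliation plays a similar role in Turiel's construction of Veronese webs \cite{Tur2}. We show in Section V that the proposition cannot be extended to polynomials $R$ of degree two.

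\section{Separation of variables}

\subsection{The separation congruence}

We can now state the main result. In it we allow the substitution $u\mapsto u+cv$, with $c$ constant, which takes confluent DN charts to confluent DN charts.

\begin{theorem}\label{th:main}
Assume (A) or (B). Let $o$ be a cyclic point of $H$, with $H(o)=0$, and fix any confluent DN chart at $o$. Then properties (i)--(iii) are equivalent to the following one.
\begin{itemize}
\item[(iv)] Possibly after a substitution $u\mapsto u+cv$, the congruence \eqref{eq:sep} holds for some independent functions $H_1=H,H_2,\dots,H_n$ vanishing at $o$, and some function $F(\lambda,t;a_1,\dots,a_n)$ whose derivatives $F_{a_j}(\lambda,0;0)$ form a basis of $A_o$.
\end{itemize}
One can choose $F$ \emph{reduced}, that is, polynomial of degree less than $n$ in $\lambda$, with $F(\lambda,0;0)=0$.

Conversely, let $F$ be any reduced function whose derivatives $F_{a_j}(\lambda,0;0)$ are linearly independent. Then \eqref{eq:sep} defines $n$ functions near $o$, which after a constant linear change form a complete GL chain.
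\end{theorem}
\textbf{Proof}. We first show that (iii) implies (iv). Normalize the chain by $H_j(o)=0$, and write $\mathbf H=(H_1,\dots,H_n)$.

\emph{Step 1: coordinates on the leaves.} Put $\xi=\rd u(\lambda)(X_H)$ and $\eta=\rd v(\lambda)(X_H)$. At $o$ these polynomials cannot both vanish at a root $\lambda_i$ of $\Delta$. Otherwise, by \eqref{eq:lin}, the polynomial $\Delta/(\lambda-\lambda_i)$ evaluated at $N$ would annihilate $X_H$, and $o$ would not be cyclic. So all but finitely many values of $c$ make $\xi+c\eta$ nonzero at every root. After the substitution we may assume that $\xi$ is a unit.

By \eqref{eq:lin}, $\delta(D)$ consists of the multiples of $(\xi,\eta)$ in $A_x^2$. Hence $\rd u(\lambda)$ maps $D$ isomorphically onto $A_x$, and $(u_0,\dots,u_{n-1},\mathbf H)$ are local coordinates. Moreover,
\begin{equation}\label{eq:slope}
\rd v(\lambda)(Y)-\frac{\eta}{\xi}\,\rd u(\lambda)(Y)=Q\,\theta(Y),\qquad Y\in D .
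\end{equation}
Here $\theta$ is a linear form on $D$ that depends regularly on $(\lambda;x)$, as one sees by dividing along the frame $N^kX_H$.

\emph{Step 2: definition of $F$.} Let $F(\lambda,t;a)$ be the value of $v(\lambda)$ at the point with coordinates $u_0=t$, $u_1=\dots=u_{n-1}=0$, $\mathbf H=a$. This function is reduced. On the submanifold where all $u_j$ vanish, both $(v_j)$ and $(H_j)$ are coordinates. Therefore the $F_{a_j}(\lambda,0;0)$ form a basis of $A_o$.

\emph{Step 3: the congruence.} Fix $\lambda\in U$ and a point $x$. Let $u(\cdot)$ be the polynomial attached to $x$, and $t=u(\lambda)$. On the leaf through $x$, consider the path $x_s$, $0\leq s\leq1$, whose polynomial is
\[
u^s(\cdot)=t+s\,\big(u(\cdot)-t\big).
\]
It joins a point with constant polynomial $t$ to $x$, and $u^s(\lambda)=t$ for all $s$. Put $y(s)=v(\lambda;x_s)$. Then
\[
y(0)=F\big(\lambda,u(\lambda);\mathbf H(x)\big),\qquad y(1)=v(\lambda;x),\qquad Q_s:=Q(\lambda;x_s)=S(\lambda,t,y(s)).
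\]
Since $\rd u(\lambda)(\dot x_s)=0$, Eq.~\eqref{eq:slope} gives $\dot y=b\,Q_s$, where $b(s)=\theta(\dot x_s)$. Consequently $Q_s$ solves the linear equation $\dot Q_s=b\,S_v\,Q_s$, and
\[
y(1)-y(0)=Q(\lambda;x)\int_0^1b(s)\exp\Big(-\int_s^1b\,S_v\,\rd s'\Big)\rd s .
\]
The integral is a regular function of $(\lambda;x)$. This proves \eqref{eq:sep}.

We now show that (iv) implies (iii). Write \eqref{eq:sep} as $v-F=\kappa Q$. Differentiation gives
\begin{equation}\label{eq:diff}
\sum_jF_{a_j}\,\rd H_j\equiv(1-\kappa S_v)\,\rd v(\lambda)-(F_t+\kappa S_u)\,\rd u(\lambda).
\end{equation}
Near $o$ the $F_{a_j}$ form a basis of $A_x$, and the $\rd H_j$ are independent. So the left--hand side maps $T_xM$ onto $A_x$, and its kernel is the common kernel $D'$ of the $\rd H_j$. By \eqref{eq:lin}, the right--hand side is $A_x$--linear. The kernel of a surjective $A_x$--linear map $A_x^2\to A_x$ is a free submodule of rank one. Hence $D'$ is $N$--invariant, generated by one vector, and Lagrangian. The span of the $\rd H_j$ is then $N^T$--invariant and contains $\rd H$. As $o$ is cyclic, it coincides with the span of the $\alpha_k$, and (iii) holds.

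For the last statement, consider the remainder of $v(\lambda)-F(\lambda,u(\lambda);a)$ modulo $\Delta$. At $x=o$ it equals $-F(\lambda,0;a)$. By the implicit function theorem it vanishes exactly for $a=\mathbf H(x)$, with $\mathbf H$ regular and $\mathbf H(o)=0$. Since $v-F$ is identically zero at $o$, so is $\kappa$. The right--hand side of \eqref{eq:diff} is thus surjective at $o$, and the $\rd H_j$ are independent. As above, $D'$ is Lagrangian and generated by one vector. Hence the span of the $\rd H_j$ is generated under $N^T$ by one covector, which at $o$ is a constant combination of the $\rd H_j$. The same combination of the $H_j$ generates a complete chain. \hfill$\square$

\begin{remark}
\rm Where the roots of $\Delta$ are simple, \eqref{eq:sep} says that each point $z_i$ of Remark \ref{rem:simple} lies on the curve
\[
S(\lambda,u,v)=0,\qquad v=F(\lambda,u;\mathbf H).
\]
These are Sklyanin equations \eqref{eq:Sk} in DN coordinates. Their determinant is nonzero because the $F_{a_j}$ form a basis of $A_x$. At a root of multiplicity $m$, the congruence imposes the equation $v=F$ together with its first $m-1$ derivatives in $\lambda$.
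\end{remark}

\begin{corollary}\label{co:glue}
Assume (A) or (B), and let $o$ be a cyclic point of $H$. Suppose that $H$ is separable in DN coordinates near each point of a dense subset of a neighborhood of $o$, the roots of $\Delta$ being simple at these points. Then $H$ has a complete set of commuting integrals that are regular and independent at $o$. Its separation equations near $o$ all come from one regular function $F$.
\end{corollary}
\textbf{Proof}. Near the given points the separable Hamiltonians span an $N^T$--invariant space of differentials \cite[Proposition 3.2]{FP}. So (iii), and hence (ii), holds there. By continuity (ii) holds on a full neighborhood of $o$, and Theorems \ref{th:chain} and \ref{th:main} apply. \hfill$\square$

Theorem \ref{th:main} also solves the inverse problem posed in \cite{TT}. All complete GL chains near $o$ are obtained in three steps:
\begin{enumerate}
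\item fix a confluent DN chart, up to the constant $c$;
\item choose a reduced $F$ as in the theorem, which amounts to $n$ functions of $n+1$ variables;
\item solve \eqref{eq:sep} for $H_1,\dots,H_n$.
\end{enumerate}

\subsection{Integration of the equations of motion}

The congruence solves the dynamics in the same way as the classical separation equations do. Let $F$ be reduced, and put
\[
\psi_j(\lambda,t;a)=\frac{F_{a_j}(\lambda,t;a)}{S\big(\lambda,t,F(\lambda,t;a)\big)} .
\]

\begin{proposition}\label{pr:HJ}
In the situation of Theorem \ref{th:main}, the functions
\begin{equation}\label{eq:abel}
\varphi_j=\int_0^1\Res\big[\psi_j(\lambda,s\,u(\lambda);\mathbf H)\,u(\lambda)\big]\,\rd s
\end{equation}
satisfy $\omega=\sum\rd\varphi_j\wedge\rd H_j$. In particular, the flow of $H$ is the translation of $\varphi_1$.

In case (A), let $G(\lambda,t,y)=\int_0^y\rd y'/S(\lambda,t,y')$ for $\lambda\in\partial U$, and
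\[
p_j=\frac1{2\pi i}\oint_{\partial U}\lambda^j\,G\big(\lambda,u(\lambda),v(\lambda)\big)\,\rd\lambda .
\]
Then $(u_j,p_j)$ is a Darboux chart. In it, the Hamilton--Jacobi equations of $H_1,\dots,H_n$ have the common complete integral
\begin{equation}\label{eq:W}
W(u_0,\dots,u_{n-1};a)=\frac1{2\pi i}\oint_{\partial U}\rd\lambda\int_0^{u(\lambda)}G\big(\lambda,t,F(\lambda,t;a)\big)\,\rd t .
\end{equation}
\end{proposition}
\textbf{Proof}. We have $F=v-\kappa Q$, with $\kappa=0$ at $o$. By Lemma \ref{le:rep} we may replace $v(\lambda)$ by $F(\lambda,u(\lambda);\mathbf H)$ in \eqref{eq:res}. This gives
\[
\omega=\sum_j\beta_j\wedge\rd H_j,\qquad\beta_j=\Res\big[\psi_j(\lambda,u(\lambda);\mathbf H)\,\rd u(\lambda)\big].
\]
Since $\omega$ is closed, each $\beta_j$ is closed on the leaves. Formula \eqref{eq:abel} is its primitive along them that vanishes for $u=0$. So $\omega-\sum\rd\varphi_j\wedge\rd H_j$ is a closed combination of the forms $\rd H_j\wedge\rd H_k$, and its coefficients depend only on $\mathbf H$. It vanishes on the submanifold $u=0$, hence everywhere.

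In case (A), Eq.~\eqref{eq:res} gives $\sum\rd u_j\wedge\rd p_j=\Res[\rd u\wedge\rd v/Q]=\omega$. On the leaf $\mathbf H=a$ we have
\[
p_j-\frac{\partial W}{\partial u_j}=\frac1{2\pi i}\oint_{\partial U}\lambda^j\int_0^1\frac{\kappa\,Q}{S(\lambda,u,v-s\kappa Q)}\,\rd s\,\rd\lambda .
\]
By Lemma \ref{le:rep} the denominator is a unit times $Q$. The integrand is thus holomorphic in $U$, and the integral is zero. Finally, $\partial^2W/\partial u_k\partial a_j=\Res[\lambda^k\psi_j]$. This matrix is invertible because the residue form is non degenerate. \hfill$\square$

As in the classical case, \eqref{eq:W} is built from primitives of functions of one variable. The contour integral takes the place of the sum over the separated coordinates.

\section{Applications}

\subsection{The focus of the parabolic web}

On the cotangent bundle of the Euclidean plane, with coordinates $(x,y,p_x,p_y)$, consider the operator used in \cite{TT} for the Kepler and the KdV--H\'enon--Heiles systems:
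\[
N=\begin{bmatrix}2x&y&0&0\\ y&0&0&0\\ 0&p_y&2x&y\\ -p_y&0&y&0\end{bmatrix},\qquad\Delta=\lambda^2-2x\lambda-y^2 .
\]
Its spectrum is real. Let $o$ be a point with $x=y=0$ and $p_y\neq0$. There $N$ consists of two nilpotent Jordan blocks, so no DN chart exists. The coefficients of $\Delta$ have dependent differentials at $o$, and the upper left block of $N$ vanishes. Thus neither the non degeneracy assumed in \cite{BKM,Bie} nor the $\mathrm{gl}$--regularity assumed in \cite{BKM2} holds. Nevertheless, $o$ is cyclic for every natural Hamiltonian with a smooth potential, because $N^T\rd H=p_y(p_x\rd y-p_y\rd x)$ at $o$.

Put $E=\frac12(p_x^2+p_y^2)$, $K=p_y(yp_x-xp_y)$, and
\[
u(\lambda)=\lambda p_x+yp_y,\qquad v(\lambda)=\lambda E+K .
\]
The four coefficients are coordinates near $o$, and expansion gives
\[
2\lambda v-u^2=p_y^2\,\Delta,\qquad\rd u\wedge\rd v\equiv p_y^2\,\big[(\lambda-2x)\,\omega+\omega(N\cdot,\cdot)\big].
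\]
This yields \eqref{eq:res} for $k=0,1$, hence \eqref{eq:lin}, and then \eqref{eq:res} for all $k$. So, up to the translation that centers it at $o$, we have a confluent DN chart with $S=2\lambda v-u^2$. The surface $S=0$ is a cone, and both separation points reach its vertex when the particle crosses the focus.

Given a smooth function $h$, define $V$ and $V_2$ by $h(\lambda)\equiv\lambda V+V_2$. Then $H=E+V$ and $H_2=K+V_2$ satisfy
\[
v(\lambda)\equiv\lambda H+H_2-h(\lambda),
\]
also at the focus. The choice $h=a\lambda^4/4$ gives the KdV--H\'enon--Heiles system, with $V=a(2x^3+xy^2)$ and $V_2=ay^2(x^2+y^2/4)$.

Corollary \ref{co:glue} provides a converse with no restriction on the dependence on the momenta. Let $H$ be any smooth Hamiltonian that is cyclic at $o$, and separable in parabolic coordinates away from their singularities. Then its two separated equations come from a single smooth family of curves on the cone.

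\subsection{Jordan blocks and the limit of quadratures}

Take $n=3$ and $S=\Delta=\lambda^3$, so that
\[
\omega=\rd u_0\wedge\rd v_2+\rd u_1\wedge\rd v_1+\rd u_2\wedge\rd v_0 .
\]
The operator $N^T$ lowers the index of $\rd u_j$ and $\rd v_j$ by one, and annihilates $\rd u_0$ and $\rd v_0$. It is nowhere diagonalizable. Let $w(t,y)$ be an arbitrary function. Evaluating $w$ and its derivatives at $(u_0,v_0)$, we set
\[
H=v_2-w\,u_2-\tfrac12(w_t+ww_y)\,u_1^2,\qquad H_2=v_1-w\,u_1 .
\]
Then
\[
\alpha_1=\rd v_1-w\,\rd u_1-(w_t+ww_y)\,u_1\,\rd u_0,\qquad\alpha_2=\rd v_0-w\,\rd u_0,\qquad\rd H_2=\alpha_1-u_1w_y\,\alpha_2 .
\]
Every point is cyclic, and (i) holds with the non degenerate polynomial $R=\zeta-u_1w_y\zeta^2$. The congruence \eqref{eq:sep} holds with
\[
F=Y(t;a_3)+\lambda a_2+\lambda^2a_1 ,
\]
where $Y$ solves $Y'=w(t,Y)$ with $Y(0)=a_3$.

Any third member of the chain, restricted to $u_1=u_2=v_1=v_2=0$, is a non constant first integral of the equation $y'=w(t,y)$. Completing the chain is therefore equivalent to solving an arbitrary first--order differential equation. For $w=t+y^2$ this is the Riccati form of the Airy equation, which is not solvable by quadratures \cite{Kap}. So Proposition \ref{pr:quad} fails already for $\deg R=2$, although Theorem \ref{th:main} still applies.

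\section{Future perspectives}

We have shown that the equivalence between GL chains and SoV does not depend on the algebraic type of the recursion operator, and that one exact one--form suffices in any dimension. Two cases remain outside Theorem \ref{th:main}. The first is that of smooth, non analytic structures with non real eigenvalues. There Theorem \ref{th:chain} holds, but real division does not control the complex roots of $\Delta$. The second is that of the critical points of the map $(H_1,\dots,H_n)$. It would also be interesting to find the quantum counterpart of the congruence \eqref{eq:sep}.

\section*{Appendix}

Here we prove Proposition \ref{pr:chart}. Weinstein's splitting theorem \cite{Wei}, valid in the smooth and analytic categories, states that a Poisson structure is locally the product of a symplectic one and of a Poisson structure that vanishes at the given point.

The pencil $P_\lambda$ defines a Poisson structure on $U\times M$, of which $\lambda$ is a Casimir function. At $(\lambda_i,o)$, with $\lambda_i$ an eigenvalue of $N(o)$, its rank is $2n-2$. The transverse factor thus has dimension three, and $\lambda$ can be taken as one of its coordinates. We obtain functions $\tilde q_l,\tilde p_l,\tilde u,\tilde v$ of $(\lambda;x)$, which are coordinates on $M$ for each $\lambda$, such that
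\[
P_\lambda=\sum_{l=1}^{n-1}\frac{\partial}{\partial\tilde q_l}\wedge\frac{\partial}{\partial\tilde p_l}+S(\lambda,\tilde u,\tilde v)\,\frac{\partial}{\partial\tilde u}\wedge\frac{\partial}{\partial\tilde v}.
\]
Subtracting functions of $\lambda$, we arrange that $\tilde u=\tilde v=0$ for $x=o$. For real analytic data we choose a real splitting at each real eigenvalue, and conjugate splittings at conjugate ones. The chart constructed below is then real.

Taking the $n$--th exterior power of $P_\lambda$ shows that $\tilde Q=S(\lambda,\tilde u,\tilde v)$ is a unit times $\Delta$. Inverting $P_\lambda$ gives
\[
\omega\big((\lambda-N)^{-1}\cdot,\cdot\big)=\sum_l\rd\tilde q_l\wedge\rd\tilde p_l+\frac{\rd\tilde u\wedge\rd\tilde v}{\tilde Q}
\]
where $\Delta\neq0$. After multiplication by $\Delta$, this identity holds everywhere by continuity. We multiply it by $\lambda^k$ and take residues. Since $\Res[\lambda^k(\lambda-N)^{-1}]=N^k$, and the first sum has no pole, we obtain \eqref{eq:res} for the pair $(\tilde u,\tilde v)$.

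Let $u(\lambda)$ and $v(\lambda)$ be the remainders of $\tilde u$ and $\tilde v$ modulo $\Delta$. For $x=o$ both the remainders and the quotients vanish. By Lemma \ref{le:rep}, $S(\lambda,u,v)$ is a unit times $\Delta$, and \eqref{eq:res} holds for $(u,v)$. A vector annihilated by all the $\rd u_j$ and $\rd v_j$ then lies in the kernel of $\omega$, so it is zero. Hence these $2n$ functions are coordinates. \hfill$\square$

\end{document}
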